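# Foliations by orbits on P⁴, and quadratic foliations by orbits on Pⁿ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Déserti and Cerveau classified the codimension one foliations of P³ whose leaves are orbits of a complex Lie group. We give the complete classification on P⁴, in all degrees and without computer calculation. In degree two we treat every dimension, apart from one family, which contains the classification of all cubic forms. We also disprove two non-existence statements of Déserti and Cerveau and list all linear free divisors in C⁵.

## 1. Introduction

A foliation $\mathcal F$ of degree $d$ on $\mathbf P^n=\mathbf P(V)$, always of codimension one, is given by an integrable 1-form $\omega$ on $V=\mathbf C^{n+1}$. Its coefficients are coprime and homogeneous of degree $d+1$, and it annihilates the radial field $R$.

Let $\tilde{\mathfrak g}=\mathbf CR\oplus\mathfrak g$ be the Lie algebra of linear vector fields annihilated by $\omega$, where $\mathfrak g$ is the traceless part. Following [CD], $\mathcal F$ is an *$\mathscr L$-foliation* if $\tilde{\mathfrak g}$ spans $\ker\omega$ at a general point. These are the orbit foliations of the connected complex Lie groups whose general orbit in $\mathbf P^n$ has codimension one.

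We call $\mathcal F$ a *cone* if it is a linear pull-back from a smaller projective space. Equivalently, $\omega$ annihilates a nonzero constant field.

### Previous results

The main theorem of [CD] lists the $\mathscr L$-foliations of $\mathbf P^3$. For $n\ge4$, that memoir contains the following.

* All foliations of degree 0 or 1 are $\mathscr L$-foliations.
* In degree 2 there are examples and special cases. The classification is left open, even on $\mathbf P^4$.
* In degree 3 on $\mathbf P^4$, the cases $\mathfrak g=\mathfrak{sl}_2$ and $\mathfrak g$ abelian are settled. For the other algebras there are Maple-generated lists, which the authors hope are exhaustive, and two non-existence theorems.

Cukierman and Pereira [CP] proved the rigidity conjecture of [CD]. Later work [CLP, V, PS] concerns deformations and irreducible components. To my knowledge the classification itself has not been advanced.

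### New results

In homogeneous coordinates put
$$Q^{(0)}=\sum_{i\ge2}x_i^2,\qquad Q^{(1)}=x_0x_2+\sum_{i\ge3}x_i^2,\qquad Q^{(2)}=x_0x_2+x_1x_3+\sum_{i\ge4}x_i^2 .$$
By Kronecker's theorem [G], a pencil of quadratic forms is the direct sum of a pencil with a nondegenerate member and of blocks $\big(\sum_{i=1}^kx_iy_{i-1},\ \sum_{i=1}^kx_iy_i\big)$. The integers $k$ that occur are its *Kronecker indices*.

**Theorem A.** *Let $n\geq4$, and let $\mathcal F$ be a foliation of degree two on $\mathbf P^n$ which is not a cone. Then $\mathcal F$ is an $\mathscr L$-foliation if, in suitable coordinates, it has one of the following first integrals.*

* *(a) $Q^{(r)}x_0^\alpha x_1^\beta$, with $\alpha+\beta=-2$, $\alpha\beta\neq0$, $r=0,1,2$.*
* *(b) $\log(Q^{(r)}/x_0^2)+x_1/x_0$, with $r=0,1,2$.*
* *(c) $Q^{(r)}/(x_0x_1)+\log(x_1/x_0)$, with $r=1,2$.*
* *(d) $Q^{(r)}/x_0^2+\log(x_1/x_0)$, with $r=1,2$.*
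* *(e) $(y\cdot y)/(x\cdot x)$ or $(x\cdot y+z\cdot z)/(x\cdot x)$, where $x,y,z$ are blocks of coordinates ($z$ may be empty).*
* *(f) $Q_1/Q_2$, for a pencil of degenerate quadratic forms whose least Kronecker index $k$ occurs at least $k$ times.*

*Conversely, if $\mathcal F$ is an $\mathscr L$-foliation, then it is in this list or is given by a cubic polynomial on an affine chart.*

The cubic polynomials do not admit a comparable list in all dimensions (Proposition 1). I classify them only for $n=4$.

Define $c_k$ by $\log(1+x_1t+x_2t^2+\cdots)=\sum c_kt^k$. Thus $c_0=0$, $c_1=x_1$, and
$$c_2=x_2-\tfrac12x_1^2,\qquad c_3=x_3-x_1x_2+\tfrac13x_1^3,\qquad c_4=x_4-x_1x_3-\tfrac12x_2^2+x_1^2x_2-\tfrac14x_1^4 .$$
In affine coordinates $x_1,\dots,x_4$ put $U=x_3+x_1^2$, and let $W$ denote either $x_4+x_2^2$ or $x_4+x_1x_2$. In affine coordinates $v,y,z,w$ define:

| $i$ | $u_i$ | $I_i$ |
|---|---|---|
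| 1 | $w+yz+y^3$ | $\{0,1\}$ |
| 2 | $vw+vy^2+z^2$ | $\{1,2\}$ |
| 3 | $w+yz+vy^2$ | $\{0,1\}$ |
| 4 | $w+vz+vy^2$ | $\{0,1,2\}$ |
| 5 | $w+vz+v^2y$ | $\{0,1,2,3\}$ |

**Theorem B.** *Up to conjugacy, the $\mathscr L$-foliations of $\mathbf P^4$ are exactly the cones over $\mathscr L$-foliations of $\mathbf P^3$ and the foliations with the following first integrals.*

**Degree 1.** $x_1^2+x_2^2+x_3^2+x_4^2$ and $x_1^2+x_2^2+x_3^2+x_4$.

**Degree 2.** The functions (a)–(d) with $n=4$, the two functions $W/U$, and the nine polynomials
$$x^2w+xyz+y^2,\qquad x^2w+xyz+y^3,\qquad x^2w+xyz+y^2+y^3,$$
$$x^3+xy+z^2+w,\qquad x^2y+xw+z^2,\qquad x^2y+yw+z^2,$$
$$x^2y+xz+w,\qquad x^2y+xz+w+y^2,\qquad x^2y+yz+w.$$

**Degree 3.**

* **(S)** Three quotients of classical invariants: $I^3/J^2$, where $I,J$ are the quadratic and cubic invariants of a binary quartic; $\Delta/x_0^4$, where $\Delta$ is the discriminant of a binary cubic; and $\mathrm{Res}(q,l)^2/\mathrm{Disc}(q)^3$, for a quadratic and a linear binary form $q,l$.
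* **(A)** For a partition $5=\sum k_j$ and homogeneous coordinates $x_{j0},\dots,x_{j,k_j-1}$, the function
$$\sum_j\big(\lambda_j\log x_{j0}+c_{k_j-1}(x_{j1}/x_{j0},x_{j2}/x_{j0},\dots)\big),$$
with $\sum\lambda_j=0$, and $\lambda_j\ne0$ if $k_j=1$.
* **(Q)** In homogeneous coordinates $x_0,x_1,x_2,z,w$:
  1. $Qx_0^{\lambda_0}x_1^{\lambda_1}x_2^{\lambda_2}$, with $\sum\lambda_i=-2$ and all $\lambda_i\ne0$. Here $Q=x_0w+z^2$ or $x_0z+x_1w$.
  2. $Q/m+\sum\lambda_i\log x_i$, with $\sum\lambda_i=0$, and $\lambda_i\neq0$ if $x_i\nmid m$. Here $Q=x_0w+z^2$ and $m\in\{x_0^2,x_0x_1\}$, or $Q=x_0z+x_1w$ and $m\in\{x_0^2,x_0x_1,x_0x_2\}$.
  3. $\log(Qx_0^\alpha x_2^\beta)+x_1/x_0$, with $\alpha+\beta=-2$ and $\beta\ne0$. Here $Q$ is one of $x_0w+z^2$, $x_2w+z^2$, $x_0z+x_1w$, $x_0z+x_2w$.
* **(C)** In affine coordinates $v,y,z,w$:
  1. $u_i/v^\lambda$, with $1\le i\le5$ and $\lambda\ne0,3$.
  2. $u_i/v^j+\log v$, with $1\le i\le 5$ and $j\in I_i$.
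  3. $\log u_i+v$, with $i=1,3,5$.
  4. $(u_5+y^2)/v^4$.
  5. $f_a=w+vz+v^2y+ay^2+v^4$, with $a\in\mathbf C$.
* **(U)** $U^\lambda W$ with $\lambda\neq0,-1$; $U+\log W$; $W+\log U$; and, for $W=x_4+x_1x_2$ only, $W/U+\log U$.
* **(R)** The five functions
$$\frac{c_4^3}{c_3^4},\qquad \frac{c_4}{c_2^2},\qquad \frac{(c_3-\frac12x_4^2)^2}{c_2^3},\qquad \frac{(c_3-x_1x_4)^2}{c_2^3},\qquad \frac{(x_4/x_3-x_1)^2}{c_2}.$$

Many entries already occur in [CD], including (S) and (A). The list is not claimed to be irredundant: for instance, some members of (A) reappear in (Q) and (C).

**Corollary C.** *Both the Heisenberg algebra and the algebra $[X,Y]=Y$, $[X,Z]=Y+Z$, $[Y,Z]=0$ occur as $\mathfrak g$ for $\mathscr L$-foliations of degree three on $\mathbf P^4$.*

This contradicts the theorems of [CD, §§6.5–6.6], which have since been quoted in [CCF]. Their proofs assume that commuting matrices have a simultaneous Jordan form.

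The next corollary answers, for $\mathbf P^4$, the question of [CD] whether group actions give further exceptional foliations.

**Corollary D.** *Apart from $c_4^3/c_3^4$, which is rigid by [CP], every $\mathscr L$-foliation of $\mathbf P^4$ that is not a cone lies in a logarithmic component of the space of foliations. (Rational components count as logarithmic.)*

A reduced hypersurface $\{f=0\}\subset\mathbf C^N$ is a *linear free divisor* if the linear fields tangent to it have a basis of $N$ elements with determinant $f$. These were classified for $N\le4$ in [GMNS].

**Corollary E.** *Let $h$ denote homogenization with respect to $x_0$, with $v=x_1/x_0$. Up to linear equivalence, the linear free divisors in $\mathbf C^5$ are the family $x_0f_a^h$ and the twelve divisors*
$$x_0x_1x_2x_3x_4,\quad x_0x_1x_2(x_0w+z^2),\quad x_0x_1x_2(x_0z+x_1w),$$
$$x_0x_1u_i^h\ \ (1\le i\le5),\quad x_0U^hW^h,\quad x_0\Delta,\quad \mathrm{Res}\cdot\mathrm{Disc}.$$

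A non-rigid linear free divisor of the shape $x_0f_a^h$, due to Pike, appears in [T].

## 2. Preliminaries

**2.1. Closed forms.** Suppose $\mathcal F$ is defined by a closed rational form $\eta$. Then
$$d+2=\deg(\text{polar divisor})-\deg(\text{zero divisor}).$$
For $X\in\tilde{\mathfrak g}$ we have $L_X\eta=0$. Hence $XP\in\mathbf CP$ for every component $\{P=0\}$ of the polar divisor.

**2.2. Cones.** The space $K$ of constant fields annihilated by $\omega$ is stable under $\tilde{\mathfrak g}$, and $\tilde{\mathfrak g}$ contains $\mathrm{Hom}(V,K)$. So $\mathcal F$ is an $\mathscr L$-foliation if and only if the induced foliation of $\mathbf P(V/K)$ is one.

**2.3. Maximal degree** [CD, Ch. 1]. Let $X_1,\dots,X_{n-1}\in\mathfrak g$ be independent at a general point of $\mathbf P^n$. Then $i_Ri_{X_1}\cdots i_{X_{n-1}}\mathrm{vol}=h\omega$ for a polynomial $h$ of degree $n-1-d$. So $d\le n-1$, with equality exactly when the $X_i$ are independent outside codimension two. In that case they form a basis of $\mathfrak g$ by Hartogs' theorem, and $\mathcal F$ is not a cone by 2.2.

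**2.4. Trivial fields.** Suppose the partial derivatives $f_{t_1},\dots,f_{t_s}$ of a polynomial $f$ are affine functions. Then the fields $f_{t_i}\partial_{t_j}-f_{t_j}\partial_{t_i}$ are affine. At a general point they span the part of $\ker df$ in the $t$-directions, provided $f$ involves these variables.

By [CD, Ch. 3], a foliation of degree at most one is an $\mathscr L$-foliation, and it is either a cone or given by a quadratic polynomial. So for Theorem B it remains to treat non-cones of degrees two and three.

## 3. Proof of Theorem A

By Cerveau and Lins Neto [CLN], the space of degree two foliations on $\mathbf P^n$ has six irreducible components. In two of them the general member is a linear pull-back from $\mathbf P^2$ or $\mathbf P^3$. In the other four, the general member has a quartic $P$ such that $\omega/P$ is closed. Both properties are closed conditions, since each says that a linear map depending on $\omega$ has a kernel. As $n\ge4$ and $\mathcal F$ is not a cone, $\mathcal F$ has such a $P=\prod P_i^{n_i}$.

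By [CM],
$$\frac\omega P=\sum\lambda_i\frac{dP_i}{P_i}+d\Big(\frac H{\prod P_i^{n_i-1}}\Big),\qquad \sum\lambda_i\deg P_i=0,$$
with $H$ homogeneous of the same degree as its denominator. Write $L,Q,C$ for irreducible forms of degrees $1,2,3$. The quartic $P$ cannot be irreducible, and the possibilities are as follows.

* $P=L_1L_2L_3L_4$ or $L_1^2L_2L_3$ gives a cone, since only four linear forms are involved.
* $P=LC$ or $L^4$ gives a cubic polynomial.
* $P=Q_1Q_2$ or $Q^2$, and $P=L_1^2L_2^2$ with zero residues, give pencils of quadrics.
* $P=L_1L_2Q$, $L^2Q$, $L_1^2L_2^2$ and $L_1^3L_2$ give first integrals of the shapes (a), (b), (c) and (d) respectively, with an arbitrary quadratic form $Q$ in place of $Q^{(r)}$.

### 3.1. The shapes (a)–(d)

By 2.4, the fibres of $(x_0,x_1,Q)$ are spanned by linear fields. So $\mathcal F$ is an $\mathscr L$-foliation if and only if some $X\in\tilde{\mathfrak g}$ does not kill $x_1/x_0$.

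By 2.1 we may subtract a multiple of $R$ and rescale, so that $X=\xi+\sum_{i\ge2}l_i\partial_i$. Here $\xi=x_0\partial_1$ in case (b), and $\xi=x_1\partial_1$ otherwise. The tangency condition is
$$\text{(a) } XQ=-\beta Q,\qquad\text{(b) } XQ=-Q,\qquad\text{(c) } XQ=Q-x_0x_1,\qquad\text{(d) } XQ=-x_0^2 .$$
It can be solved for the linear forms $l_i$ if and only if $\xi Q$ equals the right-hand side on the linear space $S=\{\partial_2Q=\dots=\partial_nQ=0\}$.

Complete squares in $x_2,\dots,x_n$. Since $\mathcal F$ is not a cone, there are three cases. Below, $p$ is a quadratic form and $m$ a nonzero linear form in $x_0,x_1$.

*Case $Q=Q^{(2)}$.* The condition holds, since $x_0=x_1=Q=0$ and $\xi Q=0$ on $S$.

*Case $Q=mx_2+\sum_{i\ge3}x_i^2+p$.* The coefficient of $x_2$ forces $\xi m\in\mathbf Cm$. In (b) this means $m=x_0$. In (a) and (c) we may assume $m=x_0$ by symmetry. In (d) the choice $m=x_1$ would give $0=-x_0^2$, so again $m=x_0$. After changing $x_2$ we have $p=cx_1^2$. The four conditions become $2c=-\beta c$, $0=-c$, $2c=c$ and $2c=0$. Each is equivalent to $c=0$.

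*Case $Q=Q^{(0)}+p$.* The conditions are the displayed equations with $\xi,p$ in place of $X,Q$. Equations (c) and (d) have no solution, and (b) gives $p=0$. Equation (a) gives $p=0$, unless $\beta=-1$ and $p\in\mathbf Cx_0x_1$. In that event $p$ only adds a constant to the first integral.

This yields exactly (a)–(d). These have degree two by 2.1: the closed form has a polar divisor of degree four, and outside it can vanish only on $S$.

### 3.2. Pencils of quadrics

Since $Q_1,Q_2$ are coprime, $\tilde{\mathfrak g}=\mathbf CR\oplus\mathfrak h$, where $\mathfrak h$ consists of the linear fields killing both forms. We must decide when $\mathfrak h$ has orbits of codimension two in $V$.

**Pencils with a nondegenerate member.** Let $Q_1$ be nondegenerate, and write $Q_2(v)=Q_1(Tv,v)$ with $T$ self-adjoint. The algebra $\mathfrak h$ commutes with $T$, so it also kills $Q_1(T^2v,v)$. If the orbits have codimension two, the gradients $v,Tv,T^2v$ are always dependent. Hence $T$ has a quadratic minimal polynomial.

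Distinct roots give the first function in (e), and a double root gives the second. The first is an $\mathscr L$-foliation by 2.4. For the second, use 2.4 in the variables $y,z$, together with the orthogonal algebra acting diagonally on $x$ and $y$.

**Pencils of degenerate forms.** Let $k_i$ be the Kronecker indices. They are positive because $\mathcal F$ is not a cone. Let $k$ be the least one and $m$ its multiplicity. Put $E=\bigoplus\mathcal O_{\mathbf P^1}(k_i-1)$. Kronecker's normal form reads
$$V=H^0(E)\oplus H^0(E(1))^*\oplus N\ni(x,y,w),\qquad Q_\ell=\langle y,\ell x\rangle+q_\ell(w),$$
where $\ell\in H^0(\mathcal O(1))$ and the general $q_\ell$ is nondegenerate.

*Necessity of $m\geq k$.* The kernels of the general forms $Q_\ell$ span the $y$-space, whose orthogonal is $\{x=0\}$. An element of $\mathfrak h$ preserves both subspaces. It therefore induces endomorphisms of $H^0(E)$ and $H^0(E(1))$ that commute with multiplication by every $\ell$. By the exact sequence
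$$0\to H^0(E)\otimes\mathcal O(-1)\to H^0(E(1))\otimes\mathcal O\to E(1)\to0,$$
these come from an endomorphism of $E$.

For $x\ne0$, the forms $Q_1,Q_2$ are independent as functions of $y$. So the tangent space of a general fibre of $(Q_1,Q_2)$ surjects onto $H^0(E)$. Thus $\mathrm{End}(E)x=H^0(E)$ for general $x$. Passing to the canonical quotient $\mathcal O(k-1)^m$ of $E$ gives $m^2\ge mk$.

*Sufficiency.* Let $m\ge k$ and let $x$ be general. Its $m$ components of least degree span $H^0(\mathcal O(k-1))$. Hence $x$ vanishes nowhere and $\mathrm{End}(E)x=H^0(E)$. We exhibit three kinds of fields in $\mathfrak h$, writing $\delta$ for their components and $e$ for an arbitrary element of $H^0(E(1))$.

1. $\mathrm{End}(E)$ acts on $x$ and dually on $y$. These fields surject onto the $x$-directions.
2. Choose a basis $s,t$ of $H^0(\mathcal O(1))$ with $q_s$ nondegenerate and $q_t(w)=q_s(Tw,w)$. Regard the first components $x_1,e_1$ of $x,e$ as polynomials in $t/s$. For $w_0\in N$ take
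$$\delta x=0,\qquad\delta w=x_1(T)w_0,\qquad\langle\delta y,e\rangle=-2q_s(e_1(T)w_0,w).$$
Since $x_1(T)$ is invertible, these fields surject onto the $w$-directions.
3. For $\varphi\in H^0((\Lambda^2E)(1))^*$ take $\delta x=\delta w=0$ and $\langle\delta y,e\rangle=\varphi(x\wedge e)$. The kernel of $e\mapsto x\wedge e$ is $\{\ell x\}$. So these fields span a subspace of codimension two in the $y$-space.

Together they span a subspace of codimension two in $V$. This proves Theorem A. ∎

**The case $n=4$.** The pencils (e) of degree two contain a form of rank two and belong to (a), with $\alpha=\beta=-1$. In (f) there is a single block, with $k=1$. The pencil is then $(x_0x_3+p_1,\ x_0x_4+p_2)$, where $\langle p_1,p_2\rangle$ is $\langle x_1^2,x_2^2\rangle$, $\langle x_1^2,x_1x_2\rangle$ or $\langle x_1x_2\rangle$. The first two give $W/U$, and the third belongs to (a).

The next proposition explains why cubic polynomials are set aside in Theorem A. Homogeneous hypersurfaces of this kind occur in the work of Fels and Kaup [FK].

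**Proposition 1.** *For every nonzero cubic form $c(x_1,\dots,x_r)$, the polynomial $f=w+\sum x_iy_i+c(x)$ defines an $\mathscr L$-foliation of degree two on $\mathbf P^{2r+1}$. The foliation determines $c$ up to linear equivalence.*

*Proof.* The $2r$ independent affine fields $\partial_{y_i}-x_i\partial_w$ and $\partial_{x_i}-y_i\partial_w-\frac12\sum_jc_{x_ix_j}\partial_{y_j}$ kill $f$. The closures of the leaves form a pencil of cubics whose only non-reduced member is the hyperplane at infinity. So the foliation determines the affine chart, and determines $f$ up to $f\mapsto\alpha f+\beta$. Hence it determines the leading form $c$. ∎

## 4. Cubic polynomials on C⁴

Let $f$ be a cubic polynomial defining an $\mathscr L$-foliation of degree two on $\mathbf P^4$ which is not a cone. Then no fibre of $f$ has a multiple component, and no nonzero constant field kills $f$.

By 2.1 we may identify $\mathfrak g$ with the algebra of affine fields killing $f$. Since $\ker df$ generically surjects onto every proper affine quotient of $\mathbf C^4$, we have:

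> (†) $\mathfrak g$ has an open orbit on each proper affine quotient on which it acts.

We work up to affine changes of the source and target. We show that $f$ is one of the nine polynomials of Theorem B, or one of
$$w(xy+z^2),\qquad x(xw+yz),\qquad x(w+yz),\qquad x(w+xy+z^2).\tag{1}$$
The polynomials (1) belong to (a), with $\{\alpha,\beta\}=\{1,-3\}$.

Let $f_3$ be the leading form of $f$, and $K$ the space of constant fields killing $f_3$. The linear parts of elements of $\mathfrak g$ kill $f_3$ and preserve $K$.

### 4.1. The case $K\ne0$

Put $r=4-\dim K$. Completing squares in the $K$-directions gives
$$f=\sum z_i^2+\sum m_jw_j+p.$$
Here $p$ is a polynomial on $\mathbf C^r=\mathbf C^4/K$ with leading form $f_3$, and the $m_j$ are linearly independent affine functions on $\mathbf C^r$. Let $M$ be their span, and let $\mathrm{Aff}$ be the space of all affine functions on $\mathbf C^r$. Only the class of $p$ modulo $M\cdot\mathrm{Aff}+\mathbf C$ matters.

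Setting all $z_i=0$ in $Xf=0$ shows that $\mathfrak g$ projects into the algebra
$$\mathfrak h=\{\xi\text{ affine on }\mathbf C^r:\ \xi M\subset M,\ \ \xi p\in M\cdot\mathrm{Aff}\}.$$
Conversely, every $\xi\in\mathfrak h$ lifts to $\mathfrak g$. By (†) and 2.4, $f$ defines an $\mathscr L$-foliation if and only if $\mathfrak h$ has an open orbit.

We use the classical description of the annihilator in $\mathfrak{gl}_r$ of a cubic form that depends on all $r\le3$ variables.

* It is zero for $x^3$ and $x^3+y^3$.
* It is spanned by $\delta=x\partial_x-2y\partial_y$ for $x^2y$.
* For $r=3$ it has dimension at most two, with equality only for $xyz$ and $x(xy+z^2)$. In these two cases it contains an invertible matrix.

Since $\dim\mathfrak h\ge r$, the algebra $\mathfrak h$ contains a translation $\tau\neq0$. As $\tau p$ has degree two, $M$ contains a nonconstant function $m$.

**$r=1$.** Here $M=\langle1,x\rangle$, so $f=x^3+xy+z^2+w$.

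**$r=2$.** Since $\dim M\le 2$ and $\tau M\subset M$, we have $M=\langle m\rangle$ or $\langle1,m\rangle$. If $\mathfrak h$ consists of translations, the linear part of $m$ divides both partial derivatives of $f_3$. Otherwise $f_3=x^2y$ and this linear part is an eigenvector of $\delta$. Either way we may assume $f_3=x^2y$ and $m\in\{x,y\}$.

* If $M=\langle x\rangle$, then $\mathfrak h=\langle\delta,\partial_y\rangle$. So $p|_{x=0}$ is constant, and $f=x^2y+xw+z^2$.
* If $M=\langle y\rangle$, then likewise $\mathfrak h=\langle\delta,\partial_x\rangle$ and $f=x^2y+yw+z^2$.
* If $M=\langle1,x\rangle$, then $p\equiv x^2y+cy^2$. So $f=x^2y+xz+w+cy^2$ with $c\in\{0,1\}$, and $\partial_x,\partial_y\in\mathfrak h$.
* If $M=\langle1,y\rangle$, then $p\equiv x^2y$ after a translation of $y$. So $f=x^2y+yz+w$, and $\delta,\partial_x\in\mathfrak h$.

In all six cases found for $r\le2$, the algebra $\mathfrak h$ does have an open orbit.

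**$r=3$.** Here $M=\langle x\rangle$. The algebra $\mathfrak h$ preserves the plane $x=0$ and kills $p|_{x=0}$. We claim that it has an open orbit on this plane. This is clear if it contains two independent translations. Otherwise its linear parts form a two-dimensional algebra, so one of them is invertible. That element acts nontrivially on the quotient of the plane by $\tau$, which proves the claim.

Hence $p|_{x=0}$ is constant, and $f=x(w+q)$ for a quadratic form $q(x,y,z)$. We may take $q=xy+z^2$ or $q=yz+cx^2$. In the second case choose $\xi\in\mathfrak h$ with $\xi x=x$. Its linear part sends $q$ to $-q$, and setting $y=z=0$ gives $2c=-c$. So $f$ is in (1).

### 4.2. The case $K=0$, $\mathfrak g$ not solvable

A subalgebra $\mathfrak{sl}_2\subset\mathfrak g$ has a fixed point. Write $S^k$ for the irreducible module of dimension $k+1$. The invariants of $S^3$, $2S^1$ and $S^1\oplus2S^0$ are generated by one quartic, one quadric and two linear forms respectively. So $\mathbf C^4=S^2\oplus S^0$.

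As $K=0$, we may then write $f=w(xy+z^2+\rho(w))$. By (†), some $X\in\mathfrak g$ has $Xw=w$, and it multiplies the second factor by $-1$. Setting $x=y=z=0$ gives $w\rho'=-\rho$. Hence $\rho=0$ and $f$ is in (1).

### 4.3. The case $K=0$, $\mathfrak g$ solvable

By Lie's theorem there is a constant field $\partial_w$ with $[X,\partial_w]=\chi(X)\partial_w$ for all $X\in\mathfrak g$. Then $X(\partial_w^jf)=j\chi(X)\partial_w^jf$.

If $\deg_wf=3$, then $\chi=0$, so $f_{ww}$ is an invariant nonconstant affine function. This contradicts (†). If $\deg_wf=2$, then $f-f_w^2/(2f_{ww})$ is invariant and independent of $w$, hence constant. This gives a fibre with a multiple component.

Therefore $f=aw+b$ with $a,b\in\mathbf C[x,y,z]$, and $\deg a=2$ because $K=0$. The algebra $\mathfrak g$ acts faithfully on $\mathbf C^3$, with an open orbit, by fields $\xi$ satisfying
$$\xi a=\chi(\xi)a,\qquad \xi b\in(a).$$
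Since $\chi\ne0$, the polynomial $a$ vanishes at its critical points. This leaves five normal forms.

**$a=xy+z^2$ or $a=xy+z$.** In the first case $\mathfrak g\subset\mathfrak{so}_3\oplus\mathbf C$ has dimension at least three and is not $\mathfrak{so}_3$. So it contains the Euler field. In the second case $\mathfrak g\subset\mathfrak{aff}(\mathbf C)\times\mathfrak{aff}(\mathbf C)$, acting on $x$ and $y$, and $\mathfrak g$ meets both factors nontrivially. In either case $b$ is constant on $\{a=0\}$. So $f$ is equivalent to $aw$, which is in (1).

**$a=x^2+y$ or $a=xy$.** The induced algebra on the $(x,y)$-plane has dimension at most two. So $\mathfrak g$ contains a field $l\partial_z\ne0$, and $a\mid lb_z$. If $a\mid b_z$, then a constant field kills $f$, which is excluded. Hence $a=xy$ and, by symmetry, $y\mid b_z$.

Now $b|_{y=0}$ is a function of $x$ killed by $x\partial_x$, so it is constant. Thus $f=y(xw+b_2(y,z))$. Restricting a suitable element of $\mathfrak g$ to $x=0$ gives a field $y\partial_y+l'\partial_z$ that sends $b_2$ to $-b_2$.

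As $K=0$, a change of $z$ gives $b_2=z^2+\rho(y)$ or $b_2=(y+c)z+c'$. Restricting to $z=0$ in the first case gives $\rho=0$. Restricting to $y=-c$ in the second gives $c=c'=0$. So $f$ is in (1).

**$a=x^2$.** Write $f=x^2w+xb_1(y,z)+b_0(y,z)$ and $\xi=\kappa x\partial_x+A+xB$. Here $A$ is an affine field and $B$ a constant field in $y,z$. The conditions are
$$Ab_0=0,\qquad\kappa b_1+Ab_1+Bb_0=0.\tag2$$
Suppose no nonzero constant field kills $b_0$. Then $A$ lies in a space of dimension at most one, and $(\kappa,A)$ determines $B$. This gives $\dim\mathfrak g\le2$, which is impossible. So we may assume $b_0=b_0(y)$.

If $b_0$ is constant, then $K=0$ allows us to take $b_1=yz+c$. Equation (2) with $\kappa=1$ gives $c=0$, so $f$ is in (1).

If $b_0$ is not constant, then $A=l\partial_z$. By (†) there is a field with $\kappa=0$ and $By=1$. So $\partial_zb_1$ divides $b_0'(y)$. It is nonconstant because $K=0$, so we may take $\partial_zb_1=y$. Equation (2) with $\kappa=1$ then shows $y\mid b_1$. After changing $z$,
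$$f=x^2w+xyz+\alpha y^2+\beta y^3,$$
and we can scale $\alpha,\beta$ into $\{0,1\}$. Conversely, this polynomial is killed by the three generically independent fields
$$x\partial_x-z\partial_z-2w\partial_w,\qquad x\partial_z-y\partial_w,\qquad x\partial_y-(2\alpha+3\beta y)\partial_z-z\partial_w .$$

This completes degree two in Theorem B.

## 5. Degree three on P⁴

By 2.3, $\dim\mathfrak g=3$, the foliation is not a cone, and

> (∗) the union of the eigenspaces of all nonzero elements of $\mathfrak g$ has dimension at most 3 in $V=\mathbf C^5$.

Conversely, a three-dimensional algebra satisfying (∗) defines an $\mathscr L$-foliation of degree three. By (∗), nonzero nilpotent elements of $\mathfrak g$ have rank at least two.

### 5.1. Simple and abelian algebras

Let $\mathfrak g=\mathfrak{sl}_2$. We argue as in [CD]. Two trivial summands of $V$ give degree zero, and $V=2S^1\oplus S^0$ gives degree one. There remain $S^4$, $S^3\oplus S^0$ and $S^2\oplus S^1$. On these modules, nonzero semisimple elements have simple eigenvalues, and nonzero nilpotent elements have kernels of dimension at most two. So (∗) holds, and we obtain (S).

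The abelian case can be done in every dimension.

**Proposition 2.** *For $n\geq 2$, the $\mathscr L$-foliations of degree $n-1$ on $\mathbf P^n$ with $\mathfrak g$ abelian are given by formula (A), for the partitions of $n+1$.*

*Proof.* Let $A$ be the commutative associative algebra generated by $\tilde{\mathfrak g}$. The leaf through a general $v\in V$ lies in $Av$. If $Av\ne V$, all leaves are open subsets of hyperplanes, and $d=0$.

So $V\simeq A$, and $\tilde{\mathfrak g}=\ker\lambda$ for some $\lambda\in A^*$ with $\lambda(1)=0$. The foliation is defined by the closed form $\lambda(x^{-1}dx)$, which has no zeros on the group of units.

Let $A_j$ be the local factors of $A$, and let $k_j$ be the nilpotency index of the maximal ideal of $A_j$. The polar divisor has degree at most $\sum k_j\le\dim A=d+2$. Equality must hold, so $A_j=\mathbf C[t]/(t^{k_j})$. Moreover $\lambda(t^{k_j-1})\ne0$, since a rank one element of $\tilde{\mathfrak g}$ would make $\mathcal F$ a cone.

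For $k=k_j\ge2$, rescale $t$ so that $\lambda(t^{k-1})=1$. For $i=k-2,\dots,1$ in turn, a substitution $t\mapsto t+ct^{k-i}$ makes $\lambda(t^i)=0$ without changing $\lambda$ on higher powers. Then $\lambda(\log x)$ is the function (A). Conversely, the differential of (A) has a polar divisor of degree $n+1$ and no zero divisor. ∎

Now let $\mathfrak g$ be solvable and not abelian. By Lie's theorem, its nilpotent matrices form an ideal $\mathfrak n\supset[\mathfrak g,\mathfrak g]\ne0$.

* If $\dim\mathfrak n=1$, we use §5.2.
* If $\dim\mathfrak n=2$, then $\mathfrak a=\mathfrak n$ is abelian. We use §5.3 if it kills two independent linear forms, and §5.4 otherwise.
* If $\dim\mathfrak n=3$, choose independent linear forms with $\mathfrak gx_0=0$ and $\mathfrak gx_1\subset\mathbf Cx_0$. Some two-dimensional ideal $\mathfrak a$, necessarily abelian, kills both. We use §5.3.

### 5.2. The case $\mathfrak n=[\mathfrak g,\mathfrak g]=\mathbf CY$

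The centralizer of $Y$ contains some $T\in\mathfrak g\setminus\mathbf CY$. Being traceless and not nilpotent, $T$ has at least two eigenvalues. So $Y$ has at least two Jordan blocks.

**Two blocks.** The generalized eigenspaces of $T$ are then single Jordan blocks of $Y$. They are $\mathfrak g$-stable, because $(\mathrm{ad}\,T)^2=0$ on $\mathfrak g$. An element of $\mathfrak g$ commuting with $Y$ is thus a polynomial in $Y$ on each block. Since $\mathfrak g$ is not abelian, there is $X\in\mathfrak g$ with $[X,Y]=Y$.

Add a multiple of $Y$ to $T$ so that $[X,T]=0$. Then $T$ is scalar on each block, and (∗) forces the block sizes $(3,2)$. Diagonalizing $X$ on each block, we find that in an affine chart $\mathfrak g$ is spanned by
$$\partial_1+x_1\partial_2+x_3\partial_4,\qquad x_3\partial_3+x_4\partial_4,\qquad x_1\partial_1+2x_2\partial_2+x_4\partial_4 .$$
This gives the last function in (R). Its homogeneous form is $(x_0x_4-x_1x_3)^2x_3^{-2}(x_0x_2-\frac12x_1^2)^{-1}$. Off the poles, the logarithmic derivative in $x_4$ vanishes only on $x_0=0$, and the one in $x_0$ does not vanish identically there. So the degree is three by 2.1.

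**Three blocks.** Put $L=\langle x_0,x_1,x_2\rangle$. In suitable coordinates we are in one of two cases:
$$Y=x_0\partial_z-2z\partial_w,\qquad Q=x_0w+z^2,\qquad M=\langle x_0\rangle;$$
$$Y=x_1\partial_z-x_0\partial_w,\qquad Q=x_0z+x_1w,\qquad M=\langle x_0,x_1\rangle .$$
The linear invariants of $Y$ form $L$, its quadratic invariants form $\mathbf CQ\oplus S^2L$, and $M=L\cap YV^*$. So every $X\in\tilde{\mathfrak g}$ preserves $L$ and $M$, and
$$XQ=\lambda(X)Q+p_X .$$
Setting $z=w=0$ shows that $p_X\in ML$.

Conversely, take an endomorphism $\xi$ of $L$ preserving $M$, a scalar $\lambda$, and $p\in ML$. These data come from a linear field, because $\xi Q-\lambda Q-p\in(Q_z,Q_w)$. Hence every function in (Q) defines an $\mathscr L$-foliation. Note also that changes of $z,w$ realize $Q\mapsto Q+p$ for $p\in ML$, and compensate for any change of basis of $M$.

Since $\mathcal F$ is not a cone, the three-dimensional abelian algebra $\tilde{\mathfrak g}/\mathbf CY$ has an open orbit on $L^*$. So it acts as a three-dimensional commutative algebra $B$ acts on itself. Every eigenvalue of $T$ occurs on $L=\ker Y$. Hence $B=\mathbf C^3$ or $B=\mathbf C[t]/(t^2)\times\mathbf C$.

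Replace $Q$ by its component in the generalized weight space of weight $\lambda$ of $\mathbf CQ\oplus ML$. Then every $p_X$ has generalized weight $\lambda$.

*Suppose $B=\mathbf C^3$.* Choose the $x_i$ to be eigenvectors. Distinct monomials have distinct weights. If all $p_X$ vanish, then $X\log Q$ is constant for each $X$. Otherwise all $p_X$ are multiples of one monomial $m\in ML$ of weight $\lambda$, and $X(Q/m)$ is constant for each $X$. In either case the constant is a linear function of the three constants $X\log x_i$. This gives (Q1) and (Q2).

*Suppose $B=\mathbf C[t]/(t^2)\times\mathbf C$.* Then $B$ is spanned by $x_0\partial_0+x_1\partial_1$, $x_2\partial_2$ and $x_0\partial_1$. The stable subspace $M$ is one of $\langle x_0\rangle$, $\langle x_2\rangle$, $\langle x_0,x_1\rangle$, $\langle x_0,x_2\rangle$.

Let $N\in\tilde{\mathfrak g}$ lift $x_0\partial_1$, and write $[N,Y]=cY$. The eigenvalues of $N$ on $V^*/L$, and the number $\lambda(N)$, all lie in $\{-c,-2c\}$. As $N$ is not nilpotent, $c\neq0$, and so $\lambda(N)\ne0$. All weights of $ML$ vanish on $N$, so every $p_X$ is zero. After rescaling $x_1$ we get (Q3).

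Finally, $Q_z$ and $Q_w$ are coprime, so none of these closed forms has a zero divisor. The non-vanishing conditions in (Q) say exactly that the polar divisor has degree five.

### 5.3. The ideal $\mathfrak a$ kills two linear forms

Here $\mathfrak g=\mathbf CX\oplus\mathfrak a$, where $\mathfrak a=\langle Y,Z\rangle$ is an abelian ideal of nilpotent matrices. This subsection does not use that $\mathfrak g$ is non-abelian.

If $\mathfrak a$ killed three independent linear forms, $\mathcal F$ would have a local first integral depending only on the linear invariants of $\mathfrak a$, and would be a cone. So the linear invariants are exactly $\langle x_0,x_1\rangle$.

Extend the table of §1 by
$$u_6=u_5+y^2,\quad I_6=I_5,\qquad u_7=u_1+vy^2,\quad I_7=I_1 .$$
Let $C_i$ be the cubic form that homogenizes $u_i$, with $v=x_1/x_0$.

**Lemma 3.** *In suitable coordinates, the ring of polynomial invariants of $\mathfrak a$ is $\mathbf C[x_0,x_1,C_i]$ for some $i\le7$. Each $C_i$ arises from some such $\mathfrak a$.*

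*Proof.* We first find a cubic invariant $C$. We may rescale it and add cubic forms in $x_0,x_1$. Take $Y$ of maximal rank in $\mathfrak a$. The symbols $l,l_1,l_2$ denote elements of $\langle x_0,x_1\rangle$.

*Jordan type $(4,1)$.* Write $Y=x_0\partial_y+y\partial_z+z\partial_w$. Modulo $Y$, commutation gives $Z=cx_0\partial_z+(cy+l)\partial_w$. Since $\operatorname{rank}Z\ge2$, we may take $c=1$. An invariant is
$$C=x_0^2w-x_0yz+\tfrac13y^3-l(x_0z-\tfrac12y^2).$$
Using $y+l$ as the new $y$, it becomes $x_0^2w-x_0yz+\frac13y^3-\frac12ly^2+\frac16l^3$. This is equivalent to $C_1$ if $l\in\mathbf Cx_0$, and to $C_7$ otherwise.

*Jordan type $(3,2)$.* Write $Y=x_0\partial_y+x_1\partial_z+y\partial_w$. Modulo $Y$, commutation gives
$$Z=c(x_1\partial_y+z\partial_w)+l_2\partial_z+l_1\partial_w .$$
If $c\ne0$, take $c=1$ and absorb $l_1$ into $z$. An invariant is
$$C=(x_0l_2-x_1^2)w-\tfrac12(l_2y^2-2x_1yz+x_0z^2).$$
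The second term is a pencil of binary quadratic forms in $y,z$, and the coefficient of $w$ is proportional to its discriminant. Such a pencil is equivalent to $x_1y^2+x_0z^2$ or to $x_0yz+x_1y^2$. We get $C_2$ or $C_3$.

If $c=0$, then $l_1,l_2$ are independent, and an invariant is
$$C=x_0(l_2w-l_1z)+l_1x_1y-\tfrac12l_2y^2 .$$
Terms $x_0ly$ can be absorbed into $z,w$. If $l_2\in\mathbf Cx_0$, we get $C_6$. Otherwise we take $l_2$ as the new $x_1$ and complete the square in $y$, obtaining $C_4$.

*All nonzero elements of $\mathfrak a$ have rank two.* By (∗) they have the same kernel in $V$, hence the same two-dimensional image $I\subset V^*$. Suppose $Y|_I\ne0$. Then we can arrange $Z|_I=0$, so $YZ=ZY=0$ and $Y$ kills $ZV^*=I$, a contradiction. So $\mathfrak a$ kills $I$, and $I=\langle x_0,x_1\rangle$.

The determinant with rows $(y,z,w)$, $(Yy,Yz,Yw)$, $(Zy,Zz,Zw)$ is a nonzero invariant $q_1y+q_2z+q_3w$, with $q_j$ quadratic in $x_0,x_1$. The $q_j$ are independent, since otherwise a constant field would be tangent to $\mathcal F$. We get $C_5$.

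In every case $C$ is affine in $w$, with coefficient in $\mathbf C[x_0,x_1]$, and $Y,Z$ span the general fibres of $(x_0,x_1,C)$. So each polynomial invariant lies in $\mathbf C(x_0,x_1)[C]$. No denominator can occur, because modulo any nonzero $l$ the form $C$ still involves $y$, $z$ or $w$. ∎

The field $X$ preserves this ring. So it acts linearly on $x=(x_0,x_1)$, and $XC_i$ is a multiple of $C_i$ plus a cubic form in $x$. Its flow therefore preserves the affine type of the polynomial $C_i(x,\cdot)$ in $y,z,w$. The special points of $\mathbf P^1$ are as follows.

* $C_i(x,\cdot)$ has critical points only over $x_0=0$ for $i=1,3,4,7$, and only over $x_0x_1=0$ for $i=2$.
* $C_i(x,\cdot)$ is linear only over $x_1=0$ for $i=4$, and only over $x_0=0$ for $i=6$.

These points are fixed by $X$. For $i=5$, any change of basis of $\langle x_0,x_1\rangle$ can be compensated by a change of $y,z,w$. In all cases we may thus assume $Xx_0=0$, after subtracting a multiple of $R$.

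In the chart $x_0=1$ the field $X$ is affine. With $u=u_i$ we have
$$Xv=\mu v+\nu,\qquad Xu=\lambda u+p(v).$$
Here $(\mu,\nu)\ne(0,0)$ because $\mathcal F$ is not a cone, and $\nu=0$ for $i=2,4$. Setting $y=z=w=0$ shows that $p\in J_i=\langle v^j:j\in I_i\rangle$.

The following transformations of $(v,u)$ lift to affine transformations of $\mathbf C^4$.

1. $u\mapsto u+p(v)$ with $p\in J_i$. Add affine functions of $v$ to $w$, to $z$ (for $i=4,5,6$) and to $y$ (for $i=5$). For $i=6$ and $p=\kappa v^3$, use $y\mapsto y+\kappa v$ and $z\mapsto z-2\kappa y-\kappa^2v$.
2. $v\mapsto v+\kappa$, for $i\ne2,4$. For $i=3,7$ use $z\mapsto z-\kappa y$. For $i=5,6$ use $z\mapsto z-2\kappa y$ and $w\mapsto w-\kappa z+\kappa^2y$.
3. $(v,u)\mapsto(\alpha v,\beta u)$, for $i\le5$. Use a diagonal map.

For $i=6,7$ there is a constraint on $\lambda$. If $i=6$, the cubic terms of $Xu$ show that $Xy=(\lambda-2\mu)y$ plus an affine function of $v$. The coefficient of $y^2$ then gives $\lambda=4\mu$. If $i=7$, the linear part of $X$ multiplies $y^2(y+v)$ by $\lambda$. So $y$, $y+v$ and $v$ are all eigenvectors, and $\lambda=3\mu$.

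**Suppose $\mu\ne0$.** Normalize to $Xv=v$. Transformation 1 removes every monomial $v^j$ of $p$ with $j\ne\lambda$. The first integral is then $u/v^\lambda$, or $u/v^j+\log v$ with $j=\lambda\in I_i$. The functions $u$ and $u/v^3$ have degree at most two, which excludes $i=7$. We obtain (C1), (C2) and (C4).

**Suppose $\mu=0$.** Normalize to $Xv=1$. If $\lambda\ne0$, then $i\in\{1,3,5\}$. As $\partial_v-\lambda$ is invertible on $J_i$, we can remove $p$, and we obtain (C3). If $\lambda=0$, the first integral is the polynomial $u-\int p\,dv$. It must be a quartic, so $i\in\{5,6\}$. It reduces to $u_i+cv^4$ with $c\ne0$, and then by scaling to (C5).

Conversely, $\mathfrak a$ and the lifts 1–3 show that (C1)–(C3) are $\mathscr L$-foliations. For (C4), use the weights $(1,2,3,4)$ on $(v,y,z,w)$. The polynomial $f_a$ is killed by the independent fields
$$A=\partial_v-4v\partial_y+(8a-2)y\partial_z-z\partial_w,\quad B=\partial_y-v\partial_z-2ay\partial_w,\quad E=\partial_z-v\partial_w.\tag3$$
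In each case the associated closed form has a polar divisor of degree five, and its $dw$-coefficient does not vanish off that divisor. So the degree is three.

### 5.4. The ideal $\mathfrak a=\mathfrak n$ kills only one linear form

Let $A$ be the local algebra generated by $\mathfrak a$, with maximal ideal $\mathfrak m$. Since $\dim V/\mathfrak aV=1$, Nakayama's lemma gives $V\simeq A$.

Take $X\in\mathfrak g\setminus\mathfrak a$. Bracket with $X$ defines a derivation $D$ of $A$ that preserves $\mathfrak a$. Modulo $R$, we have $X=D+b$, where $b\in\mathfrak m$ acts by multiplication. The derivation $D$ is not nilpotent, because $X\notin\mathfrak n$.

Use the coordinate $c=\log x\in\mathfrak m$ on the affine chart $1+\mathfrak m$. Then $\mathfrak a$ acts by translations, and $X$ becomes the field $Dc+b$. So $\mathcal F$ is the pull-back of the foliation defined by this affine field on the plane $\mathfrak m/\mathfrak a$. Multiplication by units induces all translations of this plane. There are three possible Hilbert functions for $A$.

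**Hilbert function $(1,2,2)$.** Here $\mathfrak m=\mathfrak a\oplus\mathfrak m^2$. The coordinates of $c$ modulo $\mathfrak a$ are $x_3+p_1$ and $x_4+p_2$, where $\langle p_1,p_2\rangle$ is a pencil of quadratic forms in $x_1,x_2$. So we may take them to be $U,W$.

The derivation $D$ preserves this pencil. For $W=x_4+x_2^2$ it is therefore diagonal. For $W=x_4+x_1x_2$ it is triangular, and the transformation $W\mapsto W+\kappa U$ lifts to $x_2\mapsto x_2+\kappa x_1$, $x_4\mapsto x_4+\kappa x_3$. In both cases, scalings and translations of $(U,W)$ lift as well.

Put the affine field in normal form, remembering that its linear part is not nilpotent.

* Diagonal, with two nonzero eigenvalues, it gives $U^\lambda W$ with $\lambda\ne0$.
* With one zero eigenvalue, it gives $U+\log W$ or $W+\log U$, or else $U$ or $W$, which have degree one.
* As a Jordan block, it gives $W/U+\log U$.

All these fields lift to affine fields on $\mathbf C^4$. Since $(U,W)$ is a submersion, 2.1 shows that the functions (U) have degree three. The value $\lambda=-1$ gives degree two.

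**Hilbert function $(1,1,1,1,1)$.** After scaling, $D$ has eigenvalues $1,2,3,4$ on $\mathfrak m$. So $A=\mathbf C[t]/(t^5)$, $D=t\,d/dt$ and $\mathfrak a=\langle t,t^k\rangle$. The case $k=4$ is excluded, since multiplication by $t^4$ has rank one. As $D$ is invertible on $\mathfrak m/\mathfrak a$, we may take $b=0$. The cases $k=2$ and $k=3$ give $c_4^3/c_3^4$ and $c_4/c_2^2$.

**Hilbert function $(1,2,1,1)$.** The product $S^2\mathfrak a\to\mathfrak m^2/\mathfrak m^3$ has rank one. Indeed, if it had rank two, $\mathfrak a$ would have a basis with both squares in $\mathfrak m^3$, and then $\mathfrak m^3=0$.

Let $Z$ span the kernel of this form. Then $A$ has basis $1,Y,Y^2,Y^3,Z$, with $YZ=\gamma Y^3$ and $Z^2=\varepsilon Y^3$. Since $\operatorname{rank}Z\ge2$, we have $(\gamma,\varepsilon)\ne(0,0)$. Changing $Y$ and scaling $Z$, we reduce to $(\gamma,\varepsilon)=(0,1)$ or $(1,0)$.

Write $DY=\alpha Y+\kappa Z$ and $DZ=\beta Z$, and differentiate the relations. In the first case we get $\kappa=0$ and $2\beta=3\alpha$. In the second we get $\beta=2\alpha$. In both cases $\alpha\ne0$, since $D$ is not nilpotent. In the second case we can then remove $\kappa$ by adding a multiple of $Z$ to $Y$.

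So $D$ has weights $2\alpha,3\alpha$ on $\mathfrak m/\mathfrak a$, and we may take $b=0$. For $x=1+x_1Y+x_2Y^2+x_3Y^3+x_4Z$,
$$\log x\equiv c_2Y^2+(c_3-\gamma x_1x_4-\tfrac12\varepsilon x_4^2)Y^3\pmod{\mathfrak a}.$$
This gives the third and fourth functions in (R).

It remains to check that these last four foliations have degree three. On the chart $1+\mathfrak m$, the three fields are dependent only where $Dc\in\mathfrak a$, which has codimension two. For the hyperplane $\mathfrak m$, it suffices to find one $x\in\mathfrak m$ with $\dim(\mathbf Cx+\mathbf CDx+\mathfrak ax)=4$. Take $x=t+t^4$ for $k=2$, $x=t+t^3$ for $k=3$, and $x=Y+Z$ in the last two cases.

This completes the proof of Theorem B. ∎

## 6. Proofs of the corollaries

**Corollary C.** The fields (3) satisfy $[A,B]=(1-8a)E$ and $[A,E]=[B,E]=0$. For $a\ne\frac18$ they span the Heisenberg algebra.

For the second algebra take $W/U+\log U$, with $W=x_4+x_1x_2$. It is killed by
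$$Y=\partial_1-2x_1\partial_3-x_2\partial_4,\qquad Z=\partial_2-x_1\partial_4,$$
$$X=x_1\partial_1+(x_2-2x_1)\partial_2+2x_3\partial_3+2(x_4-x_3)\partial_4 .$$
We have $[Y,Z]=0$, $[Y,X]=Y-2Z$ and $[Z,X]=Z$. So $X$ acts on $\langle Y,Z\rangle$ by an invertible Jordan block, as required. Both foliations have degree three, so by 2.3 these algebras are all of $\mathfrak g$. ∎

**Corollary D.** By [CLP, §3], a foliation defined by a closed rational form without zero divisor lies in a logarithmic component. In degree one, use the differential of the quadratic polynomial. In degree two, such a form was found in §3.

In degree three, consider any entry $\Phi$ of Theorem B other than the first two in (R). Either $d\Phi$ or $d\log\Phi$ is a rational form with polar divisor of degree five, so by 2.1 it has no zero divisor. For $c_4/c_2^2$, the same holds for the logarithmic differential of
$$c_4/c_2^2+1=(x_4-x_1x_3+\tfrac12x_2^2)/c_2^2 .\qquad∎$$

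**Corollary E.** Let $f=f_1\cdots f_k$ define a linear free divisor in $\mathbf C^5$, with Lie algebra $\mathfrak d$. Pike [P] proved that $k=\dim\mathfrak d/[\mathfrak d,\mathfrak d]$. Now $\mathfrak d$ is the sum of $\mathbf CR$ and a four-dimensional traceless algebra, and no four-dimensional Lie algebra is perfect. So $k\ge2$.

Choose nonzero $\lambda_i$ with $\sum\lambda_i\deg f_i=0$, and put $\eta=\sum\lambda_i\,df_i/f_i$. The function $\eta(X)$ is constant for each $X\in\mathfrak d$, and $\mathfrak d$ spans the tangent space off $\{f=0\}$. Hence $\eta$ has no zero divisor. It defines an $\mathscr L$-foliation of degree three, with $[\mathfrak d,\mathfrak d]\subset\mathfrak g$.

*Suppose $k\ge3$.* Choose the $\lambda_i$ with an irrational ratio. By Sato's theorem the $f_i$ are algebraically independent (see [P, §1]), so the foliation has no rational first integral. Then $\eta$ is, up to a scalar, the only closed rational form defining it. The only entries of Theorem B that can give such a form are (A) with all $k_j=1$, (Q1), (C1) and $U^\lambda W$. Their polar divisors are the first ten divisors listed.

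*Suppose $k=2$.* Then $\mathfrak g=[\mathfrak d,\mathfrak d]$. If $\mathfrak d$ is not solvable, then $\mathfrak d=\mathfrak{sl}_2\oplus\mathbf C^2$, so $V$ is reducible. By §5.1, $f$ is $x_0\Delta$ or $\mathrm{Res}\cdot\mathrm{Disc}$.

If $\mathfrak d$ is solvable, then $\mathfrak g$ consists of nilpotent matrices. So §5.3 applies with $\lambda=\mu=0$, and the foliation is given by some $f_a$. By Lie's theorem one factor of $f$ is linear. It is killed by $\mathfrak g$, so it is $x_0$. The other factor is a quartic first integral on $\{x_0=1\}$, hence equals $\alpha f_a+\beta$. Absorbing $\beta$ into $w$ gives $f=x_0f_a^h$.

*Conversely,* each listed $f$ is the polar divisor of such a form $\eta$, whose foliation is in Theorem B. In each case some diagonal field $X$ multiplies every factor of $f$ by a constant and has $\eta(X)\ne0$. The determinant of $X$ and a basis of $\tilde{\mathfrak g}$ is proportional to $\omega(X)=f\,\eta(X)$. By Saito's criterion, $f$ defines a linear free divisor. ∎
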